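\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\nl}{\hspace*{\fill}\\}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\begin{document}

\begin{center}
\begin{Large}
Kissing numbers of binary codes and finite packings:\\
new exponential lower bounds

\vspace*{2ex}
\end{Large}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{4ex}

\textbf{Introduction.}
The kissing number of a linear code is the number of its nonzero words
of least weight. Let $K(n)$ be the largest kissing number of a binary
linear code of length~$n$, and put
\[
\kappa=\limsup_{n\to\infty}\frac{\log_2K(n)}{n}.
\]
Kalai and Linial~\cite{KL} conjectured that $\kappa=0$.
Ashikhmin, Barg and Vl\u adu\c t~\cite{ABV} disproved this
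by concatenating codes from curves with many points with a Hadamard code.
Their construction gives $\kappa\geqs0.001877$, or $\kappa\geqs0.001906$
once the identically zero coordinates are deleted.
We know of no better published bound.

A related problem was raised by Alon~\cite{Alon}.
Let $\mu(n)$ be the largest $m$ for which there is a nonempty finite
packing of congruent balls in~$\R^n$ in which every ball touches
at least $m$ others. Alon showed that $\mu(n)>2^{\sqrt n}$ for
infinitely many~$n$. Placing a ball at each word of a binary linear code
shows that $\mu(n)\geqs K(n)$, so the exponent of~\cite{ABV}
applies to $\mu(n)$ too.

In this paper we prove that
\[
\kappa>0.006059,\qquad\text{and}\qquad
\mu(n)>2^{0.007434\,n}\ \text{ for all large $n$.}
\]
Each exponent is more than three times the previous one.
These are lower bounds only: we do not determine the true exponent
in either problem. Nor do we settle the corresponding question for
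Euclidean lattices, which we discuss at the end.

The outer codes, and the count of their minimal words by averaging over
the Jacobian, are those of~\cite{ABV}. The change is in the inner code.
In~\cite{ABV} all nonzero inner words have the same weight, which forces
the inner code to be about as long as the field is large.
We ask only that a large fraction of them have minimal weight, and
average over rescalings of the coordinates. (Averaging over inner
encodings is a familiar device; see Thommesen~\cite{Tho}.)
Over $\F_{256}$ the supersingular curves $y^2+y=ax^5$ then supply an
inner code of length~$51$ in place of~$255$. For packings we may replace
the inner code by any finite point set, and the $276$ equiangular lines
in~$\R^{23}$ supply a good one with exactly $23^2$ points.

\vspace*{2ex}

\textbf{Statement of results.}

Let $\Tr$ be the trace from $\F_{256}$ to $\F_2$, and let $U$ be the
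subgroup of order~$51$ in~$\F_{256}^*$, that is, the group of nonzero
fifth powers. Define the $\F_2$-linear map
\begin{equation}
\iota:\F_{256}\to\F_2^{\,U}=\F_2^{51},\qquad
\iota(a)=\bigl(\Tr(az)\bigr)_{z\in U}.
\label{iota}
\end{equation}

Let $\mathcal B$ be the set of $253$ blocks of the Steiner system
$S(4,7,23)$ on $\{1,\ldots,23\}$. Each block has $7$ points, and two
distinct blocks meet in $1$ or $3$ points \cite[Ch.~10]{CS}.
In $\R^{24}$, with coordinates numbered $0,1,\ldots,23$, define vectors
$u_B$ $(B\in\mathcal B)$ and $v_i$ $(1\leqs i\leqs23)$ by
\begin{equation}
(u_B)_j=\begin{cases}3,&j\in B,\\-1,&\text{otherwise,}\end{cases}
\qquad
(v_i)_j=\begin{cases}3,&j=0,\\7,&j=i,\\-1,&\text{otherwise.}\end{cases}
\label{uv}
\end{equation}
Let $Y$ consist of the $506$ vectors $\pm u_B$ and the $23$ vectors~$v_i$.

For a prime power $Q$ that is a square, and $0<\rho\leqs1$, put
\begin{equation}
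F(Q,\rho)=\log_2(1+\rho)-\frac{\log_2Q}{\sqrt Q-1}-\log_2\frac{Q}{Q-1}.
\label{F}
\end{equation}
In this notation the exponent of~\cite{ABV} is $F(64,1)/64$.

\vspace*{1ex}

\textbf{Theorem.}
{\em
i) The word $\iota(a)$ has weight $32$ for the $51$ elements $a\in U$,
and weight $24$ for the other $204$ nonzero elements of\/ $\F_{256}$.
\nl
ii) The set $Y$ consists of\/ $529$ points in a subspace of
dimension~$23$. Distinct points of\/~$Y$ are at squared distance
at least $128$, with equality for exactly half of the pairs.
\nl
iii) Fix $Q$ and $\rho$ as above. For infinitely many~$N$ there is a
linear code $V\subset\F_Q^N$ of minimal weight
$w=\lceil\rho N/(1+\rho)\rceil$ whose kissing number $A$ satisfies
\begin{equation}
A\,\rho^{\,w}\geqs2^{(F(Q,\rho)-o(1))N}.
\label{outer}
\end{equation}
If\/ $Q$ is the square of a prime, the lengths $N$ can be chosen so that
the ratio of consecutive lengths tends to~$1$.
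\nl
iv) For infinitely many~$n$ there is a binary linear code of length~$n$
and minimal weight $(\frac{32}{153}+o(1))n$ whose kissing number is
at least $2^{(c_1-o(1))n}$, where
\begin{equation}
c_1=\frac{F(256,\frac45)}{51}
=\frac1{51}\Bigl(\log_2\frac{459}{256}-\frac8{15}\Bigr)=0.0060591\ldots.
\label{c1}
\end{equation}
Thus $\kappa\geqs c_1$. The codes may be chosen to have all weights
divisible by~$8$, or alternatively to meet the Gilbert--Varshamov bound.
\nl
v) As $n\to\infty$ through all positive integers,
$\mu(n)\geqs2^{(c_2-o(1))n}$, where
\begin{equation}
c_2=\frac{F(529,\frac12)}{23}
=\frac1{23}\Bigl(\log_2\frac{792}{529}-\frac{\log_223}{11}\Bigr)
=0.0074347\ldots.
\label{c2}
\end{equation}
}

\vspace*{1ex}

\textbf{Proof of parts (i) through (iii): the inner and outer codes}

These three parts collect known material in the form we need.
The code in (i) is a semiprimitive irreducible cyclic code~\cite{BM}.
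The vectors (\ref{uv}) span the $276$ equiangular lines described
in~\cite{LS}. Part (iii) is the count of~\cite{ABV} at a weight chosen
to suit~$\rho$. The proofs are short, so we give them.

For $a\in\F_{256}^*$ let
\[
T(a)=\sum_{x\in\F_{256}}(-1)^{\Tr(ax^5)},
\]
so that the affine curve $y^2+y=ax^5$ has $256+T(a)$ points
over~$\F_{256}$. The map $x\mapsto x^5$ takes $\F_{256}^*$ five-to-one
onto~$U$. Hence
\begin{equation}
T(a)=1+5\bigl(51-2\wt\iota(a)\bigr)=256-10\wt\iota(a),
\label{Twt}
\end{equation}
and in particular $T(a)\equiv1\bmod5$.

The function $q(x)=\Tr(ax^5)$ is a quadratic form over~$\F_2$,
with bilinear form
\[
\Tr\bigl(ax^4y+axy^4\bigr)=\Tr\bigl((a^4x^{16}+ax)\,y^4\bigr).
\]
The radical $R$ of this bilinear form consists of $0$ and the solutions
of $x^{15}=a^{-3}$. There are $15$ solutions if $a$ is a fifth power,
and none otherwise. Squaring the sum that defines $T(a)$ gives
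\[
T(a)^2=256\sum_{x\in R}(-1)^{q(x)},
\]
and $q$ is additive on~$R$. So $T(a)=\pm16$ if $a\notin U$, and
$T(a)\in\{0,\pm64\}$ if $a\in U$. The congruence modulo~$5$ leaves only
$T(a)=16$ in the first case and $T(a)=-64$ in the second.
Now (\ref{Twt}) gives~(i).

The vectors (\ref{uv}) all have squared length~$80$, and are all
orthogonal to $(5,1,\ldots,1)$. For $B\neq B'$ and $i\neq j$ we find
\[
u_B\cdot u_{B'}=16\,|B\cap B'|-32=\pm16,\qquad v_i\cdot v_j=16,
\]
while $v_i\cdot u_B$ is $16$ if $i\in B$ and $-16$ if not.
So the $529$ listed points of~$Y$ are distinct, and the inner product of
two of them is $16$, $-16$ or $-80$. The least squared distance is
$160-32=128$, attained when the inner product is~$16$.

We count the ordered pairs with inner product~$16$.
Each $\pm u_B$ has that inner product with exactly one of $\pm u_{B'}$
for each $B'\neq B$. Each $v_i$ has it with exactly one of $\pm u_B$
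for each~$B$, and with every other~$v_j$. The total is
\[
506\cdot252+2\cdot23\cdot253+23\cdot22=139656=\tfrac12\cdot529\cdot528.
\]
This proves (ii).

For (iii) write $Q=\ell^2$. We use the Riemann hypothesis for curves,
together with the following result \cite{Ihara,TVZ,GS}.
There is a sequence of smooth, projective, geometrically irreducible
curves $X/\F_Q$ whose genus $g$ and number $N$ of rational points satisfy
\begin{equation}
g\to\infty,\qquad N/g\to\ell-1.
\label{opt}
\end{equation}
When $\ell$ is prime one may take the reductions of the modular curves
$X_0(r)$ for all primes $r\neq\ell$. These have genus $r/12+O(1)$.
The ratio of consecutive primes tends to~$1$, so in this case the same
is true of the values of~$N$.

We first show that the number $h$ of rational points on the Jacobian
of~$X$ satisfies
\begin{equation}
\log h=g\log Q+N\log\frac Q{Q-1}+o(g).
\label{h}
\end{equation}
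This is a case of Tsfasman's formula~\cite{Ts}, and the argument rests on
that of Drinfeld and Vl\u adu\c t~\cite{DV}.
Let $\ell e^{\pm i\theta_j}$ $(1\leqs j\leqs g)$ be the eigenvalues of
Frobenius, and let $N_m$ be the number of points of~$X$ over $\F_{Q^m}$.
Then
\[
N_m=Q^m+1-2\ell^m\sum_{j=1}^g\cos m\theta_j,\qquad
h=Q^g\prod_{j=1}^g\bigl|1-\ell^{-1}e^{i\theta_j}\bigr|^2.
\]
Expanding the natural logarithm of the product gives
\begin{equation}
\frac{\log h}{g}=\log Q+\sum_{m=1}^\infty\frac{N_m-Q^m-1}{g\,m\,Q^m}.
\label{series}
\end{equation}

For each $M$ the Fej\'er kernel
$1+2\sum_{k=1}^{M-1}(1-k/M)\cos k\theta$ is nonnegative.
Summing it over the $\theta_j$ we obtain
\[
\sum_{k=1}^{M-1}\Bigl(1-\frac kM\Bigr)\frac{N_k}{\ell^k}\leqs g+O(1),
\]
where the implied constant depends only on $M$ and~$Q$.
Since $N_k\geqs N$ for all~$k$, it follows from (\ref{opt}) that for
$m<M$
\[
\Bigl(1-\frac mM\Bigr)\frac1{\ell^m}\,\limsup\frac{N_m-N}{g}
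\ \leqs\ 1-(\ell-1)\sum_{k=1}^{M-1}\Bigl(1-\frac kM\Bigr)\frac1{\ell^k}.
\]
The right side tends to $0$ as $M\to\infty$. Hence $N_m/g\to\ell-1$ for
every fixed~$m$. The $m$th term of the sum in (\ref{series}) is at most
$2\ell^{-m}$ in absolute value, so we may pass to the limit termwise.
The sum tends to
\[
(\ell-1)\sum_{m=1}^\infty\frac1{mQ^m}=(\ell-1)\log\frac Q{Q-1},
\]
which proves (\ref{h}).

Now let $w=\lceil\rho N/(1+\rho)\rceil$, so that $1\leqs w\leqs N$.
Regard each set $Z$ of $N-w$ rational points as a divisor on~$X$.
There are $\binom Nw$ such divisors, and $h$ divisor classes of degree
$N-w$. So some line bundle $\mathcal L$ of that degree is isomorphic to
$\mathcal O(Z)$ for at least $\binom Nw/h$ of the sets~$Z$.
Choose a basis for the fiber of $\mathcal L$ at each rational point, and
let $V\subset\F_Q^N$ be the image of $H^0(X,\mathcal L)$ under evaluation
at these points.

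A nonzero section of $\mathcal L$ vanishes at no more than $N-w$ points,
so every nonzero word of $V$ has weight at least~$w$.
If $\mathcal O(Z)\cong\mathcal L$ then some section has divisor
exactly~$Z$. It gives a word of weight~$w$ whose support is the
complement of~$Z$. Thus $V$ has minimal weight~$w$, and
$A\geqs\binom Nw/h$. By Stirling's formula and our choice of~$w$,
\[
\log_2\Bigl(\binom Nw\rho^{\,w}\Bigr)=N\log_2(1+\rho)+O(\log N).
\]
Combining this with (\ref{opt}) and (\ref{h}) gives (\ref{outer}).

\vspace*{2ex}

\textbf{Parts (iv) and (v): binary codes and packings}

Take the code $V$ of (iii) with $Q=256$ and $\rho=4/5$.
For $t=(t_1,\ldots,t_N)$ in $(\F_{256}^*)^N$ define
\begin{equation}
C_t=\bigl\{\bigl(\iota(t_1x_1),\ldots,\iota(t_Nx_N)\bigr):x\in V\bigr\}
\subset\F_2^{51N}.
\label{Ct}
\end{equation}
This is a binary linear code of length $n=51N$.
By (i), the map $\iota$ is injective, and each nonzero coordinate of~$x$
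contributes $24$ or $32$ to the weight of its image.
So for every~$t$ all weights in $C_t$ are divisible by~$8$, and all
nonzero weights are at least~$24w$.

Choose the $t_j$ independently and uniformly at random, and let $x\in V$
have weight~$w$. At the $w$ positions in its support the products
$t_jx_j$ are independent and uniform in $\F_{256}^*$.
By (i), each contributes $24$ with probability $204/255=4/5$.
The image of $x$ therefore has weight $24w$ with probability $(4/5)^w$,
and the expected number of words of weight $24w$ in $C_t$ is $A(4/5)^w$.

Fix a $t$ for which that number is at least its expectation.
It is then positive, so $C_t$ has minimal weight exactly
\[
d=24w=\Bigl(\frac{24}{51}\cdot\frac49+o(1)\Bigr)n
=\Bigl(\frac{32}{153}+o(1)\Bigr)n.
\]
By (\ref{outer}) its kissing number is at least
$2^{(F(256,4/5)-o(1))N}=2^{(c_1-o(1))n}$.

To meet the Gilbert--Varshamov bound instead, let $C'$ be maximal among
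the linear codes in $\F_2^n$ that contain $C_t$ and have minimal
weight~$d$. Its kissing number is at least that of~$C_t$.
Every vector is at distance less than $d$ from~$C'$, since otherwise we
could adjoin it. Hence $|C'|\sum_{i<d}\binom ni\geqs2^n$, which is the
bound in question. This proves~(iv).

For (v) take the code $V$ of (iii) with $Q=23^2=529$ and $\rho=1/2$.
By (ii) we may regard $Y$ as a subset of $\R^{23}$.
Choose bijections $\pi_1,\ldots,\pi_N$ from $\F_{529}$ to~$Y$
independently and uniformly at random, and define
\[
\Phi:V\to\R^{23N},\qquad
\Phi(x)=\bigl(\pi_1(x_1),\ldots,\pi_N(x_N)\bigr).
\]
Distinct words of $V$ differ in at least $w$ positions, so by (ii) their
images are at squared distance at least $128w$. The balls of diameter
$\sqrt{128w}$ centered at the points $\Phi(x)$ thus form a packing,
whatever the choice of the~$\pi_j$.

Suppose that $x-x'$ has weight~$w$. At each position where $x_j\neq x'_j$
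the pair $(\pi_j(x_j),\pi_j(x'_j))$ is a uniformly random ordered pair of
distinct points of~$Y$, and these $w$ pairs are independent.
By (ii) the balls at $\Phi(x)$ and $\Phi(x')$ touch with probability
$2^{-w}$. Since $V$ is linear, each $x$ has exactly $A$ such
partners~$x'$. So for some choice of the $\pi_j$ the packing has at least
$|V|\Delta/2$ unordered touching pairs, where $\Delta=2^{-w}A$.

Now discard, one at a time, any ball that touches fewer than $\Delta/2$
of the balls still present. If every ball were discarded, the packing
would have had fewer than $|V|\Delta/2$ touching pairs.
So a nonempty packing remains, and in it every ball touches at least
$\Delta/2$ others. By (\ref{outer}),
\[
\mu(23N)\geqs\Delta/2\geqs2^{(F(529,1/2)-o(1))N}.
\]
The function $\mu$ is nondecreasing. Since $23$ is prime, (iii) lets us
choose, for each large~$n$, a length $N$ with $n-o(n)\leqs23N\leqs n$.
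This proves~(v).~~$\Box$

\vspace*{2ex}

\textbf{Remarks and questions.}
The proof of (iv) applies to any binary linear inner code of length~$m$
and even dimension~$k$. If that code has kissing number~$a$, the result is
\begin{equation}
\kappa\geqs\frac1m\,F\Bigl(2^k,\frac a{2^k-1}\Bigr).
\label{general}
\end{equation}
The simplex codes recover the bound of~\cite{ABV}.
The twice shortened Golay code, with $(m,k,a)=(22,10,330)$, gives
$0.0036\ldots$. In passing from the simplex code of dimension~$8$ to the
code (\ref{iota}), the value of $F$ drops only from $0.461\ldots$ to
$0.309\ldots$, while the length is divided by~$5$.
We have not shown that (\ref{iota}) maximizes the right side of
(\ref{general}). Does it? Is there a point set that does better than~$Y$
in~(v)?

The group $U$ is the product of $\F_4^*$ and the group of $17$th roots of
unity. Taking traces to $\F_4$ at those $17$ points gives a quaternary
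code of length~$17$ whose weights are half of those in~(i).
The same proof then gives linear codes over~$\F_4$ of length~$n$ with
kissing number at least $2^{(3c_1-o(1))n}$, where $3c_1=0.01817\ldots$.

Finally, neither (iv) nor (v) yields a lattice with exponentially large
kissing number. Bennett, Golovnev and Stephens-Davidowitz~\cite{BGS}
showed that the proposed ways of lifting codes such as those
of~\cite{ABV} to lattices fail to carry minimal words to minimal vectors.
The best published lower bound for lattices in~$\R^n$ is
$e^{(2-o(1))\sqrt n}$, due to Laarhoven and Kominers~\cite{LK};
see also~\cite{BHLS}.

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon, Packings with large minimum kissing numbers,
{\em Discrete Math.} {\bf175} (1997), 249--251.

\bibitem{ABV} A.~Ashikhmin, A.~Barg and S.~Vl\u adu\c t,
Linear codes with exponentially many light vectors,
{\em J.~Combin.\ Theory Ser.~A} {\bf96} (2001), 396--399.

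\bibitem{BM} L.~D.~Baumert and R.~J.~McEliece,
Weights of irreducible cyclic codes,
{\em Information and Control} {\bf20} (1972), 158--175.

\bibitem{BGS} H.~Bennett, A.~Golovnev and N.~Stephens-Davidowitz,
Difficulties constructing lattices with exponential kissing number from
codes, arXiv:2410.16660.

\bibitem{BHLS} H.~Bennett, M.~Hhan, Z.~Li and N.~Stephens-Davidowitz,
Lattices with large kissing number from local density, arXiv:2610.14380.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane,
{\em Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DV} V.~G.~Drinfeld and S.~G.~Vl\u adu\c t,
Number of points of an algebraic curve,
{\em Funct.\ Anal.\ Appl.} {\bf17} (1983), 53--54.

\bibitem{GS} A.~Garcia and H.~Stichtenoth,
A tower of Artin--Schreier extensions of function fields attaining the
Drinfeld--Vladut bound, {\em Invent.\ Math.} {\bf121} (1995), 211--222.

\bibitem{Ihara} Y.~Ihara, Some remarks on the number of rational points of
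algebraic curves over finite fields,
{\em J.~Fac.\ Sci.\ Univ.\ Tokyo Sect.~IA Math.} {\bf28} (1981), 721--724.

\bibitem{KL} G.~Kalai and N.~Linial, On the distance distribution of codes,
{\em IEEE Trans.\ Inform.\ Theory} {\bf41} (1995), 1467--1472.

\bibitem{LK} T.~Laarhoven and S.~D.~Kominers,
A lattice family with kissing numbers
$\tau(\mathcal L_n)\geq e^{2\sqrt n}$, arXiv:2609.13608.

\bibitem{LS} P.~W.~H.~Lemmens and J.~J.~Seidel, Equiangular lines,
{\em J.~Algebra} {\bf24} (1973), 494--512.

\bibitem{Tho} C.~Thommesen, The existence of binary linear concatenated
codes with Reed--Solomon outer codes which asymptotically meet the
Gilbert--Varshamov bound,
{\em IEEE Trans.\ Inform.\ Theory} {\bf29} (1983), 850--853.

\bibitem{Ts} M.~A.~Tsfasman, Some remarks on the asymptotic number of
points, in {\em Coding Theory and Algebraic Geometry},
Lecture Notes in Math.\ {\bf1518}, Springer, 1992, 178--192.

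\bibitem{TVZ} M.~A.~Tsfasman, S.~G.~Vl\u adu\c t and Th.~Zink,
Modular curves, Shimura curves, and Goppa codes, better than
Varshamov--Gilbert bound, {\em Math.\ Nachr.} {\bf109} (1982), 21--28.
\end{thebibliography}

\end{document}
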